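\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\First}{\mathrm{First}}
\newcommand{\Last}{\mathrm{Last}}

\title{The Impacts of Diffusion and Directedness on Intrinsic Universality in Noncooperative 3D Tile Assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noncooperative (temperature-1) abstract Tile Assembly Model (aTAM), a tile may join an assembly as soon as one of its glues matches. A class of tile systems is intrinsically universal (IU) if one tile set, used within the class, reproduces the growth of every member up to scale. The 2D noncooperative aTAM is not IU (STOC 2017). With cooperation, the 3D aTAM, its directed subclass, and its diffusion-restricted variant, the Spatial aTAM, are all IU (SODA 2020). We determine which of these three results survive without cooperation. The directed one fails: the class of directed noncooperative systems is not IU in 3D, with or without the diffusion restriction. Thus noncooperative universal simulation needs nondeterminism even when paths can cross. The other two survive: the noncooperative 3D aTAM and the noncooperative Spatial aTAM are both IU, at a scale factor linear in the number of simulated tile types. The earlier noncooperative universal tile set (SODA 2014) simulates two-dimensional systems without diffusion constraints. Our main tool is the pipe intersection of Hader, Koch, Patitz, and Sharp, which we use both to seal a macrotile and to arbitrate among its neighbors.
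\end{abstract}

\section{Introduction}

Crystals, filaments, and many engineered DNA structures form by the local attachment of small parts to a growing whole. Winfree's abstract Tile Assembly Model (aTAM)~\cite{Win} describes such growth using unit squares or cubes with glues on their sides. At temperature 2, a tile can be required to match two neighbors. This \emph{cooperation} lets growth wait for several inputs and combine them, and most constructions in the model depend on it. At temperature 1, any single match suffices. This \emph{noncooperative} model describes growth from branching tips, which affect one another only by getting in each other's way.

A standard test of the strength of a class of systems is whether it is \emph{intrinsically universal} (IU), meaning that one tile set can be seeded to imitate every system in the class. Doty et al.~\cite{IUSA} proved that the 2D aTAM is IU. Hendricks, Patitz, and Rogers~\cite{HPR} proved that its \emph{directed} systems, those with a unique terminal assembly, are not. Hader, Koch, Patitz, and Sharp~\cite{HKPS} traced this failure to planarity by showing that both the 3D aTAM and the directed 3D aTAM are IU. They also introduced the Planar and Spatial aTAM, in which tiles cannot reach enclosed locations, and proved that the second is IU while the first is not. Hader and Patitz~\cite{HP} later compared these models with one another. The universal simulators of~\cite{IUSA,HKPS} all work at temperature 2.

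Less is known at temperature 1. Cook, Fu, and Schweller~\cite{CFS} showed that 3D noncooperative systems can run Turing machines deterministically. Meunier et al.~\cite{Coop} showed that they nevertheless cannot simulate all cooperative systems, and gave a 3D noncooperative tile set which simulates every \emph{2D} noncooperative system. Meunier and Woods~\cite{MW} proved that no 2D noncooperative tile set does so.\footnote{The abstract of~\cite{MW} mentions an intrinsically universal tile set for 3D noncooperative assembly. The only published construction we know of is that of~\cite{Coop}, where the simulated systems are two-dimensional.} Very recently, Becker et al.~\cite{Sync} showed that if all attachments are synchronized, then universal simulation is possible at temperature 1, and can preserve directedness. Woods~\cite{Woods} posed the problem of classifying the subclasses of the aTAM by their simulation power. For asynchronous noncooperative growth in three dimensions, the results above leave open which classes can simulate themselves.

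\subsection{Our results}

We settle this question for every combination of directedness and diffusion restriction.

We first prove that the class of directed noncooperative 3D systems is not IU, and that the same holds in the Spatial aTAM (Theorem~\ref{thm:dir}). The third dimension removes the need for nondeterminism at temperature 2, and a global clock removes it at temperature 1, but the third dimension does not remove it at temperature 1. The theorem concerns noncooperative simulators, so it does not address the conjecture of~\cite{HKPS} about directed Spatial systems of arbitrary temperature.

We then prove that the noncooperative 3D aTAM is IU (Theorem~\ref{thm:3d}). This extends the positive result of~\cite{Coop} to three-dimensional targets, and is the basis for our main construction, which shows that the noncooperative Spatial aTAM is IU (Theorem~\ref{thm:sp}).

\begin{table}[ht]
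\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & General & Directed & Diffusion restricted & Both\\ \hline
2D & not IU \cite{MW} & not IU \cite{MW} & not IU \cite{HKPS} & not IU \cite{HKPS}\\ \hline
3D & IU (Thm.~\ref{thm:3d}) & not IU (Thm.~\ref{thm:dir}) & IU (Thm.~\ref{thm:sp}) & not IU (Thm.~\ref{thm:dir})\\ \hline
\end{tabular}
\caption{Intrinsic universality at temperature 1. The planar results of~\cite{HKPS} apply because their counterexamples have temperature 1.}
\end{table}

\subsection{Origins of the techniques}

The central idea comes from~\cite{HKPS}. In their \emph{pipe intersection}, the diffusion paths from the six faces of a macrotile meet at one position. A single tile there both resolves the macrotile and separates its faces. We show that the same structure can hold a competition among the neighbors without leaving a leak. Theorem~\ref{thm:dir} starts from another observation of~\cite{HKPS}: a directed simulator must end up the same whichever neighbor started a macrotile.

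Reading bits by blocking is due to~\cite{CFS}, and points of competition appear in~\cite{IUSA,Coop}. Our walkers resemble the self-avoiding machines called turedos~\cite{PSST}, for which Nalin and Theyssier~\cite{NT} proved intrinsic universality in 3D. Those machines have one head and no diffusion constraint. Routing graphs in space goes back to~\cite{KB}, and merging small cycles along a spanning tree is a standard device, used in tile assembly in~\cite{Sum}. We prove the versions we need. Our tile sets are large, and we have not implemented them.

\section{Preliminaries}

\subsection{The noncooperative abstract Tile Assembly Model}

Let $D$ be the set of six unit vectors of $\Z^3$, which we call \emph{sides}. Two points are adjacent if they differ by an element of $D$. A \emph{tile type} has a glue, possibly null, on each side. Adjacent tiles \emph{bind} if their abutting glues are equal and non-null. Glue strengths play no role at temperature 1. An \emph{assembly} is a partial map from $\Z^3$ to tile types whose binding graph is nonempty and connected. We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$.

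A \emph{system} $\calT=(T,\sigma)$ consists of a finite tile set and a finite seed assembly. A tile may attach at any \emph{accessible} location where it binds to a neighbor. In the 3D aTAM, every empty location is accessible. We write $\alpha\to_1\beta$ for one attachment, and $\alpha\to\beta$ if $\beta$ is the result of a finite or infinite sequence of attachments to $\alpha$. It is standard that $\to$ is transitive in the 3D aTAM. An assembly $\alpha$ is \emph{producible} if $\sigma\to\alpha$, and \emph{terminal} if no accessible location admits a tile. A system is \emph{directed} if it has exactly one producible terminal assembly.

\subsection{The diffusion restriction}

In the \emph{Spatial aTAM}, an empty location is accessible only if it lies in an infinite connected component of empty locations. For finite assemblies this is the definition of~\cite{HKPS,HP}. Since the rule is formulated in~\cite{HP} for finite assemblies, we let sequences in this model start only from finite assemblies. Infinite assemblies occur as limits and produce only themselves.

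In both models, a location accessible in $\beta$ is accessible in every $\alpha\sqsubseteq\beta$. Hence every finite assembly produces a terminal one: always perform an attachment that has been available the longest. In particular, every producible assembly of a directed system is contained in its terminal assembly.

\subsection{Simulation overview}

A simulator represents each \emph{location} of the simulated system by an $m\times m\times m$ \emph{block} of \emph{positions}. The contents of a block form a macrotile. A block \emph{resolves} when it first represents a tile, and its value never changes afterward. The resolved blocks must be able to grow in exactly the ways that the simulated tiles can. Additional growth is allowed only in blocks adjacent to resolved ones. Section~\ref{sec:defs} gives the formal definition.

\section{The Directed Noncooperative 3D aTAM is not IU}

We outline the argument here. The proof is in Section~\ref{sec:dir}.

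\begin{theorem}\label{thm:dir}
The class of directed noncooperative systems is not intrinsically universal, either in the 3D aTAM or in the Spatial aTAM.
\end{theorem}

The system $\calT_L$ grows an infinite diagonal chain of hollow squares of side $L$. Growth can pass each square along either of two arcs. A simulator therefore has $2^k$ routes past the first $k$ squares, but only a bounded cross-section in which to keep them apart. Two routes must merge at some tile.

At temperature 1, a directed system can rely on a tile as a blocker only if every route places that tile first. At a suitable merge, no such tile is nearby. Growth from the merge thus depends only on one tile type. If the same type occurs at merges for $\calT_L$ and for $\calT_{L'}$, with $L'$ much larger, then the small chain can grow inside the simulation of the large one and cut across one of its squares.

\section{The Noncooperative 3D aTAM is IU}

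\begin{theorem}\label{thm:3d}
The noncooperative 3D aTAM is intrinsically universal. A system with tile set $T$ is simulated at scale $O(|T|)$.
\end{theorem}

The construction is given in Section~\ref{sec:design} and verified in Section~\ref{sec:correct}. Every resolved block stores, geometrically, its tile type and the binding relation of $T$. A new block grows through three modules.

\begin{enumerate}
\item \emph{Messengers.} Each resolved neighbor sends one path into the block, along positions reserved for it. The path copies the neighbor's data and selects a tile type that binds to the neighbor. It halts if there is none.
\item \emph{Election.} The messengers race for one position, and exactly one continues.
\item \emph{Builder.} The winner writes its data where the neighbors can read it. It then places a tile that resolves the block and starts new messengers.
\end{enumerate}

\section{The Noncooperative Spatial aTAM is IU}

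\begin{theorem}\label{thm:sp}
The noncooperative Spatial aTAM is intrinsically universal. A system with tile set $T$ is simulated at scale $O(|T|)$.
\end{theorem}

The additions to the previous construction are given in Section~\ref{sec:spatial}. As in~\cite{HKPS}, a block must let tiles diffuse through it until it resolves, and must separate its faces from then on. Two new difficulties arise.

First, the simulator of~\cite{HKPS} uses cooperation to wait until its walls are complete. A noncooperative path cannot wait for other tiles. Our builder therefore lays every wall tile itself, along one self-avoiding path that ends in a pipe intersection. The unbuilt remainder of this path is a diffusion path, so the builder never encloses itself.

Second, an election joins passages that come from different faces. The builder cannot fill these passages, since a losing messenger might already be in them and block its way. It also cannot assume that they are occupied. We therefore hold the election at a second pipe intersection, so that the winning tile itself separates all six passages. The winner must then leave by a side that belongs to a rival, and it tries all five. They can all be blocked only if all six neighbors have resolved. In that case the simulated location is enclosed, and the block should not resolve. A third pipe intersection reduces the five attempts to one.

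\section{Formal Definitions of Simulation}\label{sec:defs}

We use the definitions of~\cite{Coop,HKPS,HP}. At scale $m$, the block of $l\in\Z^3$ is $ml+\{0,\dots,m-1\}^3$. A \emph{representation function} $R$ is a partial map from block contents to $T$ whose value, once defined, is unchanged by adding tiles. Applying $R$ to each block of an assembly $\gamma$ gives $R^*(\gamma)$. The assembly $\gamma$ maps \emph{cleanly} if each nonempty block is resolved or adjacent to a resolved block, or if only the block at the origin is nonempty.

\begin{definition}
A system $\calS$ \emph{simulates} $\calT$ under $R$ if the following hold. All assemblies mentioned are producible in their respective systems.
\begin{enumerate}
\item[(S1)] \emph{Equivalent productions.} $R^*$ maps the assemblies of $\calS$ onto those of $\calT$, and the terminal ones onto the terminal ones. Every assembly of $\calS$ maps cleanly.
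\item[(S2)] \emph{$\calT$ follows $\calS$.} If $\gamma\to\gamma'$, then $R^*(\gamma)\to R^*(\gamma')$.
\item[(S3)] \emph{$\calS$ models $\calT$.} Each assembly $\alpha$ of $\calT$ has a nonempty set $\Pi$ of representatives such that, whenever $\alpha\to\beta$, (i) every member of $\Pi$ produces a representative of $\beta$, and (ii) every representative of $\alpha$ that produces a representative of $\beta$ is produced by a member of $\Pi$.
\end{enumerate}
\end{definition}

\begin{definition}
A class of systems is \emph{intrinsically universal} if there is a tile set $U$ such that, from each $\calT$ in the class, one can compute a scale $m$, a representation function $R$, and a seed $\sigma_\calT$ for which $(U,\sigma_\calT)$ belongs to the class and simulates $\calT$ under $R$.
\end{definition}

\section{Technical Details for Directed Systems}\label{sec:dir}

Everything in this section applies to both models.

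\subsection{Forced growth}

Let $\calS$ be a directed system with terminal assembly $\omega$.

\begin{lemma}\label{lem:sub}
In a finite producible assembly, every empty position of $\dom\omega$ is accessible. Every finite assembly $\gamma\sqsubseteq\omega$ containing the seed is producible.
\end{lemma}

\begin{proof}
Every finite producible assembly produces $\omega$, and an inaccessible position is never filled. This gives the first claim. For the second, add the tiles of $\gamma$ outward from the seed along its binding graph. The first claim permits each attachment.
\end{proof}

A position $y$ is \emph{avoidable for} $x\in\dom\omega$ if some finite assembly $\gamma\sqsubseteq\omega$ contains the seed and $x$, but not $y$. A \emph{ray} is an infinite sequence of tiles at distinct positions, each binding to the next.

\begin{lemma}\label{lem:force}
Let $q_0,q_1,\dots$ be a ray over the tile set of $\calS$, with positions $y_0,y_1,\dots$. Suppose that $q_0$ belongs to $\omega$ and that every $y_j$ with $j\ge1$ is avoidable for $y_0$. Then the whole ray belongs to $\omega$.
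\end{lemma}

\begin{proof}
Suppose $q_0,\dots,q_{j-1}$ belong to $\omega$. Let $k\ge j$ be least with $y_k\in\dom\omega$, or let $k=\infty$ if there is no such index. Take a finite subassembly of $\omega$ that contains the seed and $y_0$, and omits $y_k$ if $k$ is finite. Add $q_1,\dots,q_{j-1}$ to it. By Lemma~\ref{lem:sub} the result is producible.

If $k$ is finite, then $y_j,\dots,y_k$ are empty in this assembly, and $y_k$ is accessible by Lemma~\ref{lem:sub}. If $k=\infty$, then $y_j,y_{j+1},\dots$ is an infinite empty path. In both cases $y_j$ is accessible, so $q_j$ can attach. By directedness it belongs to $\omega$.
\end{proof}

\subsection{The systems $\calT_L$}

For $L\ge3$, let $C_L\subseteq\Z^2\times\{0\}$ consist of the lattice points on the boundaries of the squares $[iL,(i+1)L]^2$, $i\in\Z$. Create one tile type for each point of $C_L$ and one glue for each adjacent pair of points, both modulo translation by $(L,L,0)$. All other glues are null. The seed of $\calT_L$ is the tile at the origin. Each exposed glue admits exactly one tile type, and a planar assembly encloses nothing in $\Z^3$. So $\calT_L$ is directed in both models, and its terminal assembly has domain $C_L$.

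The \emph{level} of a location $(X,Y,Z)$ is $\lambda=X+Y$, and its \emph{offset} is $\varphi=X-Y$. A position of a simulator has the level and offset of its block. Both change by at most one between adjacent positions. Let $\psi(\lambda)$ be the distance from $\lambda$ to the nearest multiple of $2L$. On $C_L$ we have $|\varphi|=\psi(\lambda)$. By clean mapping, every position occupied by a simulator of $\calT_L$ satisfies
\begin{equation}\label{eq:near}
\bigl|\,|\varphi|-\psi(\lambda)\bigr|\le2 .
\end{equation}

\begin{lemma}\label{lem:merge}
Let $\calS$ be a directed simulator of $\calT_L$, with terminal assembly $\omega$. There are a position $x\in\dom\omega$, a ray $Q$ in $\omega$ starting at $x$, and a number $w\ge0$ such that:
\begin{enumerate}
\item[(a)] every position $y\ne x$ with $\lambda(y)\ge\lambda(x)-(2L-5)$ is avoidable for $x$;
\item[(b)] the displacements $(\Delta_1,\Delta_2,\Delta_3)$ from $x$ along $Q$ satisfy $|\Delta_1-\Delta_2|\le w$ and $\Delta_1+\Delta_2\ge-w$, and $\Delta_1+\Delta_2\to\infty$.
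\end{enumerate}
\end{lemma}

\begin{proof}
For a sequence of signs $h=(h_0,h_1,\dots)$, consider the route from the origin that passes square $i$ along the arc $\varphi=h_i\psi(\lambda)$. Let $N_h$ be the union of the blocks on or adjacent to this route. Each finite initial part of the route is producible in $\calT_L$. By (S1), it is represented by a subassembly of $\omega$ that contains the seed and lies in $N_h$. Taking the origin alone shows that the seed has levels at most $1$.

It follows that the component of the seed in the binding graph of $\omega$, restricted to $N_h$, is infinite. By K\H{o}nig's lemma it contains a ray $P_h$ starting in the seed. The set $N_h$ has no level below $-1$ and finitely many positions at each level. So the levels along $P_h$ tend to infinity, and $P_h$ meets every positive level.

By clean mapping, there is a bound $M$ on the number of positions of $\omega$ at any one level. Choose $k$ with $2^k>M$, and consider the $2^k$ sequences with $h_i=+1$ for all $i\ge k$. Two of them, $h$ and $h'$, have rays that share a position at level $2kL$. Fix $i<k$ with $h_i\ne h'_i$.

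At levels from $2iL+3$ to $2(i+1)L-3$ we have $\psi\ge3$. There, offsets in $N_h$ are within $2$ of $h_i\psi$, and offsets in $N_{h'}$ are within $2$ of $-h_i\psi$. So $N_h$ and $N_{h'}$ are disjoint at these levels. Let $x$ be the first position along $P_h$ that lies on $P_{h'}$ and has level at least $2iL+3$. Then $\lambda(x)\ge2(i+1)L-2$.

A position $y$ as in (a) has level at least $2iL+3$, so it is not in the seed. By the choice of $x$, it cannot precede $x$ on both rays. The seed, together with one of the two rays up to $x$, therefore omits $y$. This proves (a).

Let $Q$ be the part of $P_h$ from $x$ onward. Its offsets are bounded and its levels tend to infinity. Since the scale is fixed, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Suppose that one tile set $U$ admits directed simulators of $\calT_L$ for infinitely many $L$. Apply Lemma~\ref{lem:merge} to each. For infinitely many $L$, the tile at $x$ has the same type. Fix one such $L$, with its ray $Q$ and number $w$, and take another, $L'>2w+8$. Let $\omega'$, $x'$, and $m'$ be the terminal assembly, position, and scale for $L'$. From now on, levels and offsets refer to this second simulator.

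Translate $Q$ to start at $x'$. Its first tile agrees with $\omega'$. A displacement $\Delta_j$ changes the corresponding block coordinate by $\Delta_j/m'$, with error less than one. So every position $y$ of the translated ray satisfies
\[
\lambda(y)\ge\lambda(x')-(w+2),\qquad |\varphi(y)-\varphi(x')|\le w+2 .
\]
Since $w+2\le2L'-5$, Lemmas~\ref{lem:merge}(a) and~\ref{lem:force} place the whole translated ray in $\omega'$.

The ray meets all sufficiently high levels. By~\eqref{eq:near}, it has $|\varphi|\le2$ at even multiples of $L'$ and $|\varphi|\ge L'-2$ at odd multiples. Hence $L'-4\le2(w+2)$, a contradiction.
\end{proof}

The third coordinate was needed only to bound the number of positions per level. The same proof therefore rules out directed noncooperative universal simulators in every higher dimension.

\section{Design of the 3D Construction}\label{sec:design}

We first describe finite-state growth on a periodic graph and implement it with tiles. We then give the program that it runs.

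\subsection{Stations and walkers}

Fix a number $K$ of \emph{tracks} and a number $B$ of bits. The program below determines both, independently of the simulated system. We define a translation-invariant graph $\Gamma$ whose vertices are divided among \emph{cells} indexed by $\Z^3$.

For each cell and track there is a \emph{station}. This is a path in $\Gamma$ made of four consecutive sections: entry, read, write, and exit. For each ordered pair $(A,A')$ of distinct stations in equal or adjacent cells, $\Gamma$ contains:
\begin{itemize}
\item a \emph{link}, which is an edge from the exit section of $A$ to the entry section of $A'$;
\item $B$ \emph{ports} from $A$ to $A'$. A port has two new vertices $p_0,p_1$ in the cell of $A$. Both are joined to two consecutive vertices $u,u'$ in the write section of $A$, and to two consecutive vertices $v,v'$ in the read section of $A'$.
\end{itemize}
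Each cell also contains a small fixed graph, the \emph{junction}, which is joined by further links to entry and exit sections. Different links and ports use different station vertices. All vertices outside the junction thus have degree at most four. Junction vertices will have degree at most six.

A \emph{walker} is a growing tip with finitely many states. It enters a station by a link, and its state names a station $A$ to be read. At each port from $A$ it branches from $v$ toward both $p_0$ and $p_1$. A branch that passes $p_j$ records the bit $j$ and continues to $v'$. At other ports of the read section, the walker goes directly from $v$ to $v'$.

From its state and the bits read, the walker then selects a $B$-bit \emph{mark}, a link, and a new state, or halts. This selection may be nondeterministic. It writes the mark on the ports to every other station, writing a bit $j$ by passing through $u,p_{1-j},u'$. Finally it leaves by the selected link.

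Call a run \emph{orderly} if no station is entered twice and a station is read only after its write section has been completed.

\begin{lemma}\label{lem:walker}
In an orderly run, every read returns the mark that was written. The growth of a walker consists of a simple path, its \emph{trunk}, and dead-end \emph{spurs}, one for each bit read. Outside the junctions, the part of $\Gamma$ that a trunk has yet to visit is empty, whatever choices the walker makes.
\end{lemma}

\begin{proof}
A station and its outgoing links are used only by its one visitor. A port is used only by its writer and then by its reader, on different edges. The writer of $j$ occupies $p_{1-j}$. So the reader's branch through $p_j$ is free and its other branch is blocked.
\end{proof}

\subsection{Implementation with tiles}

\begin{lemma}\label{lem:draw}
For some integer $\kappa$, the graph $\Gamma$ has a periodic drawing in $\Z^3$ in which cells are cubes of side $\kappa$, vertices are distinct points in their cells, and edges are internally disjoint lattice paths that avoid all other vertices. An edge stays in the cells of its ends, and crosses between them once if they differ.
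\end{lemma}

\begin{proof}
Draw one cell in the unit cube, using the dense set of coordinates $k/(2\cdot3^j)$ with $k$ odd. Place the vertices at distinct interior points. For each translation class of edges between cells, choose its own pair of matching points on opposite faces. Attach short, otherwise disjoint, axis-parallel segments: one for each edge at each vertex, and one perpendicular segment at each face point.

Now join the appropriate free ends, one pair at a time. The complement of finitely many segments in an open cube is open and connected. So each pair can be joined by an axis-parallel arc that avoids everything drawn so far and has corners with the allowed coordinates. Multiply by a large power $\kappa$ of $3$. All corners then have half-integer coordinates, and subtracting $1/2$ from every coordinate finishes the drawing.
\end{proof}

Magnify this drawing by five. Each lattice point becomes a \emph{brick}, with local coordinates $\{-2,\dots,2\}^3$. A brick has a \emph{center} $0$ and six \emph{arms} $\{s,2s\}$, $s\in D$. Vertices of $\Gamma$ become centers. Edges become paths of centers and arms, which we call \emph{wires}. The \emph{mortar} consists of all positions that are neither centers nor in arms of wires.

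The mortar of any box of bricks is connected. Each neighbor of a wire position is either consecutive with it on a wire or is mortar in the same brick. Every wire position, except a vertex of degree six, is adjacent to mortar in its brick.

Our growth rules give a tip finitely many options, which depend on its position modulo $5\kappa$, its direction of arrival, and its state. An option sends tips in specified states to some of the other neighbors. Create one tile type for each such situation and option. It has an \emph{input} glue facing the position it came from and an \emph{output} glue for each new tip. A glue label records the receiving position modulo $5\kappa$, the direction of growth, and the state.

Facing outputs record opposite directions, so they never match. By induction, every non-seed tile attaches by its input to the output of one tile, its \emph{parent}, and no input is ever exposed. The tiles therefore perform exactly the described growth. There are finitely many tile types.

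\subsection{Descriptions and rounds}

Number the tile types of $\calT$ as $1,\dots,|T|$. Put $n=|T|+1$ and $m=5\kappa n$. A block then consists of cells $(x,y,z)\in\{1,\dots,n\}^3$. We call $(1,1,1)$ its \emph{home} cell.

For a tile type $t$, consider the following relations on $\{1,\dots,n\}$: equality; $\First=\{1\}$; $\Last=\{n\}$; $P=\{t\}$; and, for $s\in D$, the relation $E_s(i,j)$ stating that type $i$ binds to type $j$ placed on its side $s$. The \emph{description of $t$} assigns to each cell the truth values of all atomic formulas in $x,y,z$ over these relations. This is a constant number of bits per cell.

Suppose the cells of a block carry marks that include $\First$ and $\Last$ for each coordinate. In a \emph{round}, a walker sweeps all cells in zig-zag order from the home cell on one fresh track. It then retraces the sweep on a second fresh track. The forward sweep reads the given marks, and the return sweep reads those of the forward sweep, always within the current cell. The $\First$ and $\Last$ bits tell the walker when to turn. Any axis may be the one along which the sweep moves fastest.

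\begin{lemma}\label{lem:round}
One round can copy the marks and append any one of the following: a Boolean combination of existing bits; the existential quantification of a bit along one axis; or the indicator of one nondeterministically selected cell where a given bit is true. In the last case every such cell can be selected, and if there is none the walker detects this.
\end{lemma}

\begin{proof}
The first operation is local. For the second, move fastest along the given axis. Each line is traversed once in each direction, so the walker can combine prefix and suffix disjunctions. For the third, tag the first eligible cell on the forward sweep. On the return sweep, allow one selection at any eligible cell, and force it at the tagged cell if none has been made.
\end{proof}

\subsection{Messengers}

Each side has one \emph{outbound} track and a constant number of \emph{inbound} tracks. There are also two \emph{builder} tracks. A block resolved to $t$ will hold the description of $t$ on its second builder track.

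The messenger that enters $l$ from side $s$ uses the outbound track of side $-s$ in block $l+s$, and the inbound tracks of side $s$ in block $l$. We describe it for $s=(-\delta,0,0)$, where $\delta=\pm1$. The other cases follow by permuting the axes.

\paragraph{Exit.} Starting in the home cell of $l+s$, the messenger moves in direction $-s$. It reads the builder's marks until they show that it has reached the face. It then crosses into block $l$.

\paragraph{Copy.} It visits the layers of constant $x$ in order. In each layer it performs a two-dimensional round from $(y,z)=(1,1)$, moving fastest along $y$. All layers use the same two tracks.

On the forward sweep it reads the final mark of the cell just behind it, which for the first layer is a builder's mark in block $l+s$. It copies all atomic formulas in $y,z$, and it sets the bit $[x=y]$. In the first layer this bit is $\First(y)$ if $\delta=1$, and $\Last(y)$ otherwise. In later layers it is the bit $[y=x+\delta]$ left in the previous layer.

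The round traverses each line in both directions. So it can shift $[x=y]$ by one cell and include $[y=x+\delta]$ in its final marks. At a cell with $x=y$ it also learns $\First(x)$ and $\Last(x)$, and it writes these throughout the return sweep. In particular it recognizes the $n$th layer. After that layer it walks along the $x$-axis to the home cell, on a third track.

\paragraph{Choice.} Using Lemma~\ref{lem:round}, the messenger computes
\[
[x=z]=\exists y\,(x=y\wedge y=z),\qquad C(y)=\exists z\,(P(z)\wedge E_s(y,z)).
\]
Thus $C$ is the set of types that bind to the tile represented at $l+s$. If $C$ is empty, the messenger halts. Otherwise it selects a cell satisfying $C(y)$, with indicator $G$. It replaces $P$ by $P'$, where
\[
P'(y)=\exists x\exists z\,G,\qquad P'(z)=\exists y\,(y=z\wedge P'(y)).
\]
It now has every atomic formula $\theta(y,z)$ for the selected type. An atomic formula has at most two variables, so the remaining ones are
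\[
\theta(x,z)=\exists y\,(x=y\wedge\theta(y,z)),\qquad
\theta(y,x)=\exists z\,(x=z\wedge\theta(y,z)).
\]
After a constant number of rounds, the last inbound track holds the description of the selected type. The messenger then enters the junction of the home cell.

\subsection{Election and builder}

The junction has vertices $a^+,a^-,b,c$, and $c_s$ for $s\in D$. Its edges are $a^+b$, $a^-b$, and all $cc_s$. There are links from the last inbound station of side $s$ to $a^+$ or $a^-$, according to the sign of $s$; from $b$ to the first builder station; from the second builder station to each $c_s$; and from $c_s$ to the outbound station of side $s$. Only junctions in home cells are used. We write $b(l)$, $c(l)$, and so on for their vertices in block $l$.

In the \emph{election}, each messenger continues through $a^\pm$ toward $b$, remembering its side $s$. The tile placed at $b$ begins the \emph{builder of side $s$}. The builder performs one round on the builder tracks, copying the description from the last inbound track of side $s$. It then goes through $c_s$ to $c$, where it ends. The tile at $c$ starts a messenger through each $c_e$ with $e\ne s$. The omitted neighbor $l+s$ is already resolved.

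\subsection{Representation function and seed}

Let $r_x$ be the last vertex of the write section of the second builder station in cell $(x,1,1)$. The tile there records the mark being written. Call it a \emph{flag} if $P(x)$ is true in that mark. The function $R$ is defined on a block when $c,r_1,\dots,r_n$ are all occupied, exactly one $r_t$ holds a flag, and $t\le|T|$. Its value is then $t$. Adding tiles cannot change this value.

For each $l\in\dom\sigma$, the seed $\sigma_\calT$ occupies the following positions of block $l$:
\begin{enumerate}
\item the mortar;
\item the vertices and edges of the home junction;
\item the trunk, from $b$ to $c$, of a builder of some fixed side that writes the description of $\sigma(l)$ without reading anything.
\end{enumerate}
This set is connected, through the mortar. We use special seed tile types that share a new glue across every pair of adjacent seed positions. The tile at $r_{\sigma(l)}$ is designated a flag. The tile at each $c_s$ has the output that starts a messenger along its outbound link. No other glue is exposed. Finitely many seed types suffice for all $\calT$, and $m$, $R$, and $\sigma_\calT$ are computable.

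We say that $l$ \emph{owns} the tiles of the messengers entering $l$, of its election, and of its builder.

\begin{lemma}\label{lem:structure}
Every assembly sequence from $\sigma_\calT$ is orderly, and every producible assembly has the following properties.
\begin{enumerate}
\item[(a)] Every non-seed tile has an owner $l$ that is adjacent to a resolved block. The tile lies in block $l$ or in a resolved neighbor. If $l$ is unresolved, all descendants of the tile are owned by $l$.
\item[(b)] If $l$ is unresolved and $l+s$ is resolved, the output that starts the messenger from side $s$ is present. A messenger's trunk is unobstructed until it reaches the junction of its owner. A builder's trunk is unobstructed through $c$.
\item[(c)] A non-seed block $l$ resolves exactly when $c(l)$ is filled. If its builder has side $s$, it represents the type selected by the messenger from side $s$, and this type binds to the tile represented at $l+s$.
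\end{enumerate}
\end{lemma}

\begin{proof}
Use induction along the sequence. Every new tile has a parent, so it continues one of the paths described above. The messenger entering $l$ from side $s$ starts from a single position, so there is at most one. No other walker uses its stations, and it uses each at most once. It reads only its own earlier stations and the second builder track of $l+s$. That track was complete when $c(l+s)$ was filled.

A builder starts from the single position $b(l)$. So there is at most one, and there is none in a seed block. It reads only its own earlier stations and those of the messenger from which it descends. The run is therefore orderly, and Lemmas~\ref{lem:walker} and~\ref{lem:round} show that the walkers compute as stated. Within a junction, the builder and the outgoing messengers use distinct edges, none of which is used by the election. Properties (a)--(c) follow.
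\end{proof}

\section{Technical Details for the Spatial Construction}\label{sec:spatial}

We make two changes. We replace the junction, and we have the builder fill its block.

\subsection{Three pipe intersections}

The new junction has three \emph{hubs} $a,b,c$, and vertices $a_s,b_s,c_s$ for each $s\in D$. Its edges are
\[
aa_s,\qquad a_sb_s,\qquad b_sb,\qquad cc_s\qquad(s\in D).
\]
There are links from the last inbound station of side $s$ to $a_s$, and from $b_s$ to the first builder station. The links at $c_s$ are as before. The hubs are the only vertices of degree six.

The messenger from side $s$ continues through $a_s$ toward $a$. If it fills $a$, it starts five \emph{runners}, one for each $e\ne s$, each remembering $s$. Runner $e$ follows $a,a_e,b_e,b$. The tile placed at $b$ begins the builder of side $s$, which leaves through $b_s$. This exit is free because there is no runner $s$. Before reaching $b$, runner $e$ can be obstructed only by the messenger from side $e$.

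\subsection{Filling a cell with one path}

\begin{lemma}\label{lem:fill}
Fix a cell, a set $Z$ of arms of wires in that cell, and one further such arm $A$. There is a simple lattice path between the two positions of $A$ that covers exactly $A$, the arms in $Z$, and the mortar of the cell.
\end{lemma}

\begin{proof}
We first cover all positions outside centers and arms by one cycle. Within a brick, these positions form twelve cycles. For $z\in\{\pm1,\pm2\}$, layer $z$ contains the ring $I_z$ with $\max(|x|,|y|)=1$ and the ring $O_z$ with $\max(|x|,|y|)=2$. Layer $0$ contains the squares $Q_{i,j}=\{i,2i\}\times\{j,2j\}$, for $i,j=\pm1$.

If two disjoint cycles contain opposite sides of a unit square, replacing these sides by the other two merges the cycles. Perform the following merges for $\epsilon,i,j=\pm1$. Edges are given by their $(x,y)$ coordinates.
\begin{center}
\begin{tabular}{ll}
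Cycles & Edges replaced\\ \hline
$I_\epsilon$ and $I_{2\epsilon}$ & $(1,0)(1,1)$ in both\\
$I_\epsilon$ and $O_\epsilon$ & $(-1,0)(-1,1)$ and $(-2,0)(-2,1)$\\
$O_\epsilon$ and $O_{2\epsilon}$ & $(0,2)(1,2)$ in both\\
$Q_{i,j}$ and $O_1$ & $(2i,j)(2i,2j)$ in both\\
$Q_{1,1}$ and $O_{-1}$ & $(1,2)(2,2)$ in both
\end{tabular}
\end{center}
These eleven merges form a tree on the twelve cycles and use no edge twice. They therefore give one cycle per brick.

Next merge along a spanning tree of the bricks of the cell. In the $x$ direction use the edges $(\pm2,-1)(\pm2,0)$ of $O_2$. In the $y$ direction use $(-1,\pm2)(0,\pm2)$ of $O_2$. In the $z$ direction use $(0,-2)(1,-2)$ of $O_{\pm2}$. These six edges are distinct and have not been used, so we obtain one cycle.

Every arm lies alongside its own edge of this cycle. For the $x$-arms, take $(i,1)(2i,1)$ in $Q_{i,1}$. For the $y$-arms, take $(1,j)(1,2j)$ in $Q_{1,j}$. For the $z$-arms, take the edge from $(1,0,\epsilon)$ to $(1,0,2\epsilon)$ created by the first merge. Replacing such an edge by a detour through the arm adds the arm to the cycle. Do this for all arms in the mortar, all arms in $Z$, and $A$. Finally, delete the edge inside $A$.
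\end{proof}

\subsection{Live wires}

The \emph{wing} $W(l,s)$ consists of the following vertices of block $l$:
\begin{itemize}
\item those of the inbound and outbound stations of side $s$, and of the ports from these stations;
\item $a_s(l)$, $b_s(l)$, and $c_s(l)$;
\item those of the ports from builder stations to stations of side $s$ in block $l$, or to stations of side $-s$ in block $l+s$.
\end{itemize}
The \emph{chamber} between $l$ and $l+s$ is $W(l,s)\cup W(l+s,-s)$. Distinct chambers are disjoint. An edge of $\Gamma$, or its wire, is \emph{live} if one of the following holds.
\begin{enumerate}
\item[(L1)] Both its ends lie in one chamber.
\item[(L2)] It is incident with a hub of a home cell.
\item[(L3)] It lies within one cell, and it either belongs to a builder station or joins a builder station to a port vertex.
\item[(L4)] It is a link on the route of a builder.
\end{enumerate}
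Messengers and runners use only edges of types (L1) and (L2). Builders use only edges of types (L2)--(L4), since they read and write within their current cell.

We now modify the builder's return sweep. In each cell, fix an arm $A$ on the wire between the write and exit sections of the second builder station. The builder crosses $A$ by the path of Lemma~\ref{lem:fill}, where $Z$ consists of the arms in that cell of all wires that are not live.

The set $Z$ depends only on the cell's $\First$ and $\Last$ bits, the builder's side, and the directions in which its sweep enters and leaves the cell. The builder knows all of these, so the tile set remains finite and independent of $\calT$. No other growth uses the added positions. Hence Lemma~\ref{lem:structure} holds for the new construction, with runners counted as part of the election. The seed and $R$ are defined as before, using the new junction and builder.

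\subsection{Diffusion in the simulator}

In the next three lemmas, $\gamma$ is producible and $\alpha=R^*(\gamma)$.

\begin{lemma}\label{lem:seal}
A path of empty positions that enters a resolved block can leave it only through the face by which it entered.
\end{lemma}

\begin{proof}
In a resolved block $l$, the mortar and the arms of all non-live wires are occupied. The empty positions thus lie on live wires, apart from isolated centers. The three hubs are occupied. So are all vertices in the read and write sections of builder stations, and both ends of every link of type (L4).

Only wires of type (L1) cross the boundary of the block while being live. One that crosses face $s$ has an end in $W(l,s)$. Now consider a live edge with one end in $W(l,s)$ and the other outside its chamber. It has type (L2), (L3), or (L4), and in each case that other end is occupied. So a path entering through face $s$ stays on wires incident with $W(l,s)$ while it is in the block. These wires leave the block only through face $s$.
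\end{proof}

\begin{lemma}\label{lem:access}
For $l\notin\dom\alpha$, the position $c(l)$ is accessible in $\gamma$ if and only if $l$ is accessible in $\alpha$.
\end{lemma}

\begin{proof}
Suppose $l$ lies in a finite empty component $F$ of $\alpha$. By Lemma~\ref{lem:seal}, an empty path from $c(l)$ stays in the blocks of $F$ and their neighbors. So $c(l)$ is inaccessible.

For the converse, it suffices to join $c(k)$ to $c(k+s)$ by an empty path whenever $k$ and $k+s$ are both unresolved. Start from $c(k)$, pass through $c_s(k)$, and follow the outbound stations of side $s$ to the face. Do the same from $c(k+s)$ with side $-s$. The two home cells lie on one line, so these routes end in adjacent cells, and a link joins their last stations.

All these wires are live, so no filling path covers them. Otherwise they are used only by messengers leaving $k$ or $k+s$, by a builder of side $s$ in $k$, or by a builder of side $-s$ in $k+s$. Each of these requires one of the two blocks to be resolved. The path is therefore empty.
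\end{proof}

\begin{lemma}\label{lem:vent}
Suppose $l$ is accessible in $\alpha$.
\begin{enumerate}
\item[(a)] If $b(l)$ is occupied, every position remaining on the builder's trunk is accessible.
\item[(b)] If $b(l)$ is empty, every empty wire position in block $l$ is accessible. So is the next trunk position of any messenger entering $l$, provided it is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:access}, $c(l)$ is accessible. In (a), the rest of the trunk is an empty path ending at $c(l)$.

In (b), the mortar of block $l$ and the arms at $c(l)$ are empty. So the mortar is accessible, and hence so is every empty wire position in the block, except possibly $a(l)$ and $b(l)$. The hub $b(l)$ has an empty arm, since there are at most five runners. Since $l$ is accessible, it has an unresolved neighbor $l+e$, and there is no messenger from side $e$. So if $a(l)$ is empty, its arm toward $a_e$ is empty. Thus these hubs are accessible too.

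Finally, suppose a messenger's next trunk position lies outside block $l$. Then the rest of its trunk gives an empty path to a wire position inside block $l$.
\end{proof}

\section{Proof of Correctness of the Constructions}\label{sec:correct}

We treat the two constructions together, each in its own model. Throughout, $\gamma$ is a producible assembly of the simulator and $\alpha=R^*(\gamma)$. In the Spatial aTAM, Lemmas~\ref{lem:legal}, \ref{lem:step}, and~\ref{lem:rewind} concern finite $\gamma$.

\begin{lemma}\label{lem:legal}
If $\gamma\to_1\gamma'$, then $R^*(\gamma')=\alpha$ or $\alpha\to_1R^*(\gamma')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}(c), the represented assembly changes only when some $c(l)$ is filled, and the new tile binds to a neighbor. In the Spatial aTAM, $l$ is accessible by Lemma~\ref{lem:access}.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose $\alpha\to_1\beta$ adds type $t$ at $l$, and $l$ owns no tile of $\gamma$. Then $\gamma$ produces a representative of $\beta$ by finitely many attachments, all owned by $l$.
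\end{lemma}

\begin{proof}
Choose a side $s$ on which $t$ binds. Grow the trunk of the messenger from side $s$, selecting $t$. Continue through the election, using just one runner in the Spatial construction. Then grow the builder's trunk. No rival is present, so nothing obstructs this path. In the Spatial aTAM, Lemma~\ref{lem:vent} permits every attachment.
\end{proof}

\begin{lemma}\label{lem:progress}
If $\alpha$ is not terminal, then neither is $\gamma$.
\end{lemma}

\begin{proof}
Suppose a tile can attach at $l$ by binding on side $s$. If $b(l)$ is occupied, the builder can advance. So suppose $b(l)$ is empty. The messenger from side $s$ has a nonempty set of choices, and therefore does not halt before the junction.

In the first construction, consider the vertex $a^\pm$ for side $s$. If it is empty, this messenger can advance. Otherwise the path that occupies it can advance toward $b$.

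In the Spatial construction, if $a(l)$ is empty then there are no runners, and the messenger can advance. If $a(l)$ is occupied, choose an unresolved neighbor $l+e$, which exists because $l$ is accessible. There is no messenger from side $e$. So runner $e$ has been started and is unobstructed, and it can advance. In every case the next position is accessible by Lemma~\ref{lem:vent}.
\end{proof}

Call $\gamma$ \emph{idle} if no accessible location of $\alpha$ owns a tile of $\gamma$. The seed is idle, and the growth in Lemma~\ref{lem:step} preserves idleness.

\begin{lemma}\label{lem:rewind}
There is an idle producible assembly $\gamma^\circ$ with $R^*(\gamma^\circ)=\alpha$ and $\gamma^\circ\to\gamma$.
\end{lemma}

\begin{proof}
Take an assembly sequence for $\gamma$, and delete the tiles owned by any set of unresolved locations. By Lemma~\ref{lem:structure}(a), every remaining tile keeps its parent. Deletion also preserves accessibility. So the result is producible, and it still represents $\alpha$. In the 3D aTAM, delete the tiles owned by all unresolved locations to obtain $\gamma^\circ$. They can be restored in their original order.

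In the Spatial aTAM, only finitely many locations own tiles. It therefore suffices to delete the tiles owned by one accessible location $l$ and show that they can be restored. We restore parents before children, so only accessibility needs checking.

First observe that no spur tile owned by $l$ lies outside block $l$. Such a tile would have attached within a resolved neighbor, on a wire leading to an occupied port vertex in that neighbor. The empty stretch of that wire would have had both ends occupied and been surrounded by filled mortar. It would thus have been inaccessible.

Restore the messenger and election tiles in their original order, leaving $b(l)$ empty. Each is either a trunk tile of a messenger or lies on a wire in block $l$. So Lemma~\ref{lem:vent}(b) permits it. The same lemma permits the tile at $b(l)$, if $\gamma$ has one.

Then restore the builder's trunk in order, using Lemma~\ref{lem:vent}(a). Restore each of its spurs immediately after the tile from which the spur branches. The spur lies in the builder's current cell and is adjacent to that cell's mortar. Reading precedes filling, so this mortar is still on the remaining trunk and is accessible. Hence the spur can be restored too.
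\end{proof}

\begin{lemma}\label{lem:terminal}
Every producible terminal assembly $\beta$ of $\calT$ has a producible terminal representative.
\end{lemma}

\begin{proof}
Let $\beta_0,\beta_1,\dots$ be an assembly sequence for $\beta$, with its last term repeated forever if it is finite. Call $l$ \emph{settled at stage $k$} if no tile can attach at $l$ in any $\beta_j$ with $j\ge k$. Every location is eventually settled. This is clear for locations of $\beta$. At any other location, either no tile binds to $\beta$, or the location lies in a finite empty component whose boundary is complete at some finite stage.

We begin stage $k$ with a finite representative of $\beta_k$ in which only settled locations own tiles. Stage $0$ begins with the seed. First attach tiles owned by settled locations for as long as possible. By Lemma~\ref{lem:legal} no block resolves, so by Lemma~\ref{lem:structure}(a) this process is finite. If $\beta_{k+1}\ne\beta_k$, the new location is not settled at stage $k$ and thus owns no tile. Lemma~\ref{lem:step} then takes us to stage $k+1$.

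The limit is producible and represents $\beta$. Suppose an accessible position in the limit admitted a tile. Then that tile could attach throughout all sufficiently late stages. This includes a stage at which its owner is settled, contradicting the first part of that stage. So the limit is terminal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:3d} and~\ref{thm:sp}]
The seed represents $\sigma$. Since $R$ inspects finitely many positions, $R^*$ commutes with limits of assembly sequences. Lemma~\ref{lem:legal} therefore gives (S2), and shows that every producible assembly represents a producible assembly of $\calT$. Conversely, iterating Lemma~\ref{lem:step} from the seed gives an idle representative of every producible assembly of $\calT$. Lemmas~\ref{lem:progress} and~\ref{lem:terminal} match the terminal assemblies, and Lemma~\ref{lem:structure}(a) gives clean mapping. This proves (S1).

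For (S3), let $\Pi$ be the set of idle producible representatives of $\alpha$. We have just seen that it is nonempty. Condition (i) follows by iterating Lemma~\ref{lem:step}, and condition (ii) follows from Lemma~\ref{lem:rewind}. These lemmas apply in the Spatial aTAM when $\alpha$ is finite, since its representatives are then finite. If $\alpha$ is infinite in that model, it produces only itself, and we take $\Pi$ to be the set of all its producible representatives.

Each construction uses a fixed noncooperative tile set, a computable seed and representation function, and scale $m=5\kappa(|T|+1)$ for a constant $\kappa$. Both classes are therefore intrinsically universal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Sync} F. Becker, P. Drake, B. Durbin, N. Ollinger, B. Orlina, and M. J. Patitz. The rhythm of the tiles: Narrow and low temperature computation and simulation in synchronous tile self-assembly. arXiv:2610.17112, 2026.

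\bibitem{CFS} M. Cook, Y. Fu, and R. T. Schweller. Temperature 1 self-assembly: Deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011. arXiv:0912.0027.

\bibitem{IUSA} D. Doty, J. H. Lutz, M. J. Patitz, R. T. Schweller, S. M. Summers, and D. Woods. The tile assembly model is intrinsically universal. In \emph{FOCS}, 2012. arXiv:1111.3097.

\bibitem{HKPS} D. Hader, A. Koch, M. J. Patitz, and M. Sharp. The impacts of dimensionality, diffusion, and directedness on intrinsic universality in the abstract Tile Assembly Model. In \emph{SODA}, 2020. arXiv:1910.03950.

\bibitem{HP} D. Hader and M. J. Patitz. The impacts of dimensionality, diffusion, and directedness on intrinsic cross-model simulation in tile-based self-assembly. In \emph{ICALP}, 2023. arXiv:2305.01877.

\bibitem{HPR} J. Hendricks, M. J. Patitz, and T. A. Rogers. Universal simulation of directed systems in the abstract Tile Assembly Model requires undirectedness. In \emph{FOCS}, 2016. arXiv:1608.03036.

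\bibitem{KB} A. N. Kolmogorov and Ya. M. Barzdin. On the realization of networks in three-dimensional space. \emph{Problemy Kibernetiki}, 19, 1967.

\bibitem{Coop} P.-\'E. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow, and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. In \emph{SODA}, 2014. arXiv:1304.1679.

\bibitem{MW} P.-\'E. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. In \emph{STOC}, 2017. arXiv:1702.00353.

\bibitem{NT} S. Nalin and G. Theyssier. On turedo hierarchies and intrinsic universality. arXiv:2205.04103, 2022.

\bibitem{PSST} D. Pchelina, N. Schabanel, S. Seki, and G. Theyssier. Oritatami systems assemble shapes no less complex than tile assembly model (aTAM). In \emph{STACS}, 2022.

\bibitem{Sum} S. M. Summers. Reducing tile complexity for the self-assembly of scaled shapes through temperature programming. \emph{Algorithmica}, 63, 2012.

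\bibitem{Win} E. Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\bibitem{Woods} D. Woods. Intrinsic universality and the computational power of self-assembly. \emph{Phil. Trans. R. Soc. A}, 373:20140214, 2015. Earlier version: arXiv:1309.1265.

\end{thebibliography}

\end{document}
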